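# Halving the dilation factor in the Beck–Stapledon theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beck and Stapledon proved that the $h^*$-polynomial of the dilate $nP$ of a $d$-dimensional lattice polytope is real-rooted and strictly log-concave once $n$ exceeds a bound depending only on $d$. The best known bound is $n\ge d$. We prove strict log-concavity for all $n\ge (d+1)/2$. We prove real-rootedness in the same range if $P$ has an interior lattice point or is spanning, which is optimal in every dimension, and for $n\ge 3d/5$ if $P$ is arbitrary. The proofs rest on two new families of inequalities for $h^*$-vectors.

## 1. Introduction

Let $P\subset\mathbb R^d$ be a $d$-dimensional lattice polytope, and write
$$\sum_{m\ge0}|mP\cap\mathbb Z^d|\,t^m=\frac{h^*_P(t)}{(1-t)^{d+1}} .$$
Let $s=\deg h_P^*$ and $\ell=d+1-s$. Then $\ell=1$ exactly when $P$ has an interior lattice point. The polytope is *spanning* if its lattice points affinely generate $\mathbb Z^d$. Polytopes with the integer decomposition property are spanning.

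**Previous results.** Building on Brenti and Welker [BW], Beck and Stapledon [BS] proved that there is an $n_d$ such that $h^*_{nP}$ is real-rooted and strictly log-concave for all $P$ and all $n\ge n_d$. They asked for the optimal $n_d$ and conjectured that $n_d=d$ works. The best known bounds are the following.

* Higashitani [Hi]: $h^*_{nP}$ is strictly log-concave for $n\ge s$.
* Jochemko [J]: $h^*_{nP}$ is real-rooted for $n\ge s$, with simple roots for $n\ge\min(s+1,d)$. This settled the conjecture.

In terms of the dimension, both give $n\ge d$. Nill [N] recently extended real-rootedness to polytopes of large lattice width, with much larger constants. The proofs in [Hi] and [J] use only that $h_P^*$ has nonnegative coefficients. Jochemko showed that her bound is optimal in that generality, so any improvement must use more about polytopes.

**New results.**

**Theorem A.** *For every $d$-dimensional lattice polytope $P$ and every $n\ge(d+1)/2$, the coefficients of $h^*_{nP}$ are strictly log-concave. For every $d\ge3$, log-concavity can fail at $n=\lfloor (d-1)/2\rfloor$.*

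**Theorem B.** *The polynomial $h^*_{nP}$ has only real, negative roots in each of these cases:*

1. *$n\ge(d+1)/2$, and $P$ has an interior lattice point or is spanning;*
2. *$n\ge(d+\ell)/2$;*
3. *$n\ge 3d/5$, or $d$ is even and $n>4d/7$.*

*For every $d\ge2$ there is a spanning simplex with an interior lattice point for which $h^*_{nP}$ is not real-rooted at $n=\lfloor d/2\rfloor$.*

Thus Theorem A is optimal for odd $d$ and within one of optimal for even $d$. Theorem B(1) is optimal for every $d$. The real-rootedness threshold for arbitrary polytopes lies between $\lfloor d/2\rfloor+1$ and $\lceil 3d/5\rceil$, and it equals $\lfloor d/2\rfloor+1$ for $d\le 6$ and $d=8,10,12$. We leave open whether it does so for all $d$. We do not claim that the roots in Theorem B are simple.

Throughout, $D=d+1$, $h=h_P^*=\sum h_jt^j$, $N=h(1)$ and $\bar h_j=h_{D-j}$. For $i\in\mathbb Z$ put
$$H(i)=\sum_{j\le i}h_j,\qquad G(i)=\sum_{j\le i}\bar h_j=N-H(d-i).$$
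So $G(i)>0$ exactly when $i\ge\ell$, and $G(i)=N$ exactly when $i\ge D$. By Ehrhart–Macdonald reciprocity, the interior lattice points of the cone over $P$ have generating series $\sum \bar h_jt^j/(1-t)^D$. The boundary points therefore have series $\sum a_it^i/(1-t)^d$, where $a_i=H(i)-G(i)$. Put $\alpha(i)=a_0+\dots+a_{i-1}$.

**Theorem C.** *For every lattice polytope of dimension $d\ge 2$ and all $i,j\ge0$:*

* (a) *$G(i)+G(j)\le G(i+j)$ if $i+j\le d$;*
* (b) *$\alpha(i)+\alpha(j)\le\alpha(i+j)$ if $i+j\le d+1$.*

Besides Jochemko's theorem, we use two published inequalities.

* **(S)** Stanley [St]: $h_0+\dots+h_i\le h_s+\dots+h_{s-i}$, that is, $H(i)\le G(i+\ell)$, for all $i$.
* **(HKN)** Hofscheier, Katthän and Nill [HKN]: if $P$ is spanning, then $h_0,\dots,h_s\ge1$, and $h_1+\dots+h_i\le h_{j+1}+\dots+h_{j+i}$ for $i,j\ge 0$ with $i+j<s$. Hence $H(i)+H(j)\le H(i+j+1)$ for such $i,j$.

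## 2. Superadditivity

Additive combinatorics was brought into Ehrhart theory by Stapledon [Sp], who applied the Kemperman–Scherk theorem to one simplex at a time. We linearize the argument and apply it to a whole triangulation. The linear Dyson transform below comes from [HLX, EL]. The decomposition by box points is that of Betke and McMullen [BM], and the functional $\rho$ is a form of Brion's localization formula [Br].

For subspaces $U,V$ of an algebra, $UV$ denotes the span of all products.

**Lemma 2.1.** *Let $\mathcal A$ be a finite-dimensional commutative algebra over an infinite field $K$, and let $U,V$ be subspaces containing $1$. There are a subalgebra $E$ and an $E$-submodule $M$ of $\mathcal A$ with*
$$E\subseteq M\subseteq UV,\qquad \dim M+\dim E\ge\dim U+\dim V .$$
*If $\rho:\mathcal A\to K$ is linear, $\rho(1)=1$, and $\rho(uv)=\rho(u)\rho(v)$ on $U\times V$, then $\rho|_E$ is a ring homomorphism.*

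*Proof.* The space $U$ is spanned by units, since $u+c$ is a unit for all but finitely many $c\in K$. If $UV\ne U$, choose a unit $e\in U$ with $eV\not\subseteq U$, and replace $(U,V)$ by
$$U'=U+eV,\qquad V'=V\cap e^{-1}U.$$
Both contain $1$, the sum of the dimensions is unchanged, $U'V'\subseteq UV$, and $\dim V'<\dim V$. The condition on $\rho$ persists, because for $v\in V$ and $v'\in V'$,
$$\rho(evv')=\rho(ev')\rho(v)=\rho(e)\rho(v')\rho(v)=\rho(ev)\rho(v').$$
After finitely many steps $UV=U$. Take $M=U$, and let $E$ be the algebra generated by $V$. ∎

**The algebra of a triangulation.** Let $\Delta$ be a lattice triangulation of $P$, or the induced triangulation of $\partial P$. Its facets have $r=D$ or $r=d$ vertices, respectively. Place its vertices $v_i$ at height $1$ in $\mathbb Z^{D}$, and let $C_F$ be the cone over a face $F$.

Let $R$ be the $\mathbb C$-algebra with basis $x^v$, for $v\in\mathbb Z^D\cap\bigcup_F C_F$, graded by height. The product $x^ux^v$ is $x^{u+v}$ if $u,v$ lie in a common cone, and $0$ otherwise. The elements $x_i=x^{v_i}$ generate the Stanley–Reisner ring $\mathbb C[\Delta]$. Choose vectors $\xi_i\in\mathbb C^r$, any $r$ of which are independent, and put
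$$\theta=(\theta_1,\dots,\theta_r)=\sum_i x_i\xi_i,\qquad S=\mathbb C[\theta],\qquad K=\operatorname{Frac}S,\qquad \mathcal A=K\otimes_SR.$$

We have $R=\bigoplus_b x^b\,\mathbb C[\Delta]$, summed over the lattice points $b=\sum_{i\in F}c_iv_i$ with $F\in\Delta$ and $0<c_i<1$. The summand of $b$ is isomorphic to the face ring of the star of $F$. This ring is Cohen–Macaulay by Reisner's theorem, and $\theta$ is a system of parameters for it. So $R$ is a graded free $S$-module.

For $\partial P$ it follows that
$$\mathcal A_i:=K\cdot R_{\le i}\quad\text{has dimension }\alpha(i+1).$$
For $P$, let $\omega\subset R$ be the ideal spanned by the interior monomials. The quotient $R/\omega$ is the ring of $\partial P$, which has depth $D-1$. Hence $\omega$ is free over $S$, and
$$\mathcal W_i:=K\cdot\omega_{\le i}\quad\text{has dimension }G(i).$$
Clearly $\mathcal A_i\mathcal A_j\subseteq\mathcal A_{i+j}$ and $\mathcal W_i\mathcal W_j\subseteq\mathcal W_{i+j}$.

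In both cases $R$ embeds in the product of the domains $R_\sigma=\mathbb C[C_\sigma\cap\mathbb Z^D]$ over the facets $\sigma$, and $S$ maps isomorphically onto $\mathbb C[x_i:i\in\sigma]\subseteq R_\sigma$. Let $x_{\sigma,i}\in S$ correspond to $x_i$, so that $\theta=\sum_{i\in\sigma}x_{\sigma,i}\xi_i$. The monomial $\prod_{i\in\sigma}x_i$ is nonzero only in the factor $\sigma$. Hence $\mathcal A$ is the product of the fields $K\otimes_S R_\sigma$, and that monomial is a nonzero $K$-multiple of the idempotent $e_\sigma$.

The field $K\otimes_SR_\sigma$ has the $K$-basis $\{x^b: b\in C_\sigma\}$. For $f\in\mathcal A$, let $f_\sigma$ be the coefficient of $1$ in its $\sigma$-component. Orient the facets coherently and define
$$\rho(f)=\sum_\sigma\frac{f_\sigma}{\det(\xi_i)_{i\in\sigma}\ \prod_{i\in\sigma}x_{\sigma,i}} .$$

**Lemma 2.2.** *For $\partial P$, the functional $\rho$ vanishes on $\mathcal A_{d-1}$. For $P$, it vanishes on $\mathcal W_d$, and $\rho(e)\neq0$ for every nonzero idempotent $e$.*

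*Proof.* For a ridge $\tau$ of $\Delta$, let $\lambda_\tau=\det((\xi_j)_{j\in\tau},\theta)$. These linear forms are pairwise non-proportional. If $\sigma=\tau\cup\{i\}$, Cramer's rule gives $\det(\xi_j)_{j\in\sigma}\,x_{\sigma,i}=\pm\lambda_\tau$, with opposite signs for two facets sharing $\tau$.

Let $f$ be a monomial. If its box point $b$ is nonzero, then $\rho(f)=0$. Otherwise $\rho(f)$ is homogeneous of degree $\deg f-r$, with at most simple poles along the hyperplanes $\lambda_\tau=0$.

If $\tau$ lies in two facets $\sigma,\sigma'$, then on this hyperplane $x_{\sigma,j}=x_{\sigma',j}$ for $j\in\tau$, and $f_\sigma=f_{\sigma'}$. So the two poles cancel. If $\tau=\sigma\setminus\{i\}$ lies in only one facet and $f\in\omega$, then $x_{\sigma,i}$ divides $f_\sigma$, and again there is no pole. So in the stated cases $\rho(f)$ is a polynomial of negative degree, hence zero.

Finally, a nonzero idempotent $e$ is the sum of the $e_\sigma$ over a nonempty set of facets. In a triangulation of $P$, some ridge lies in exactly one of these facets. So $\rho(e)$ has a pole and is nonzero. ∎

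*Proof of Theorem C.* We may assume $i,j\ge1$. Every subalgebra $E$ of $\mathcal A$ is reduced, hence a product of fields.

(a) Use the triangulation of $P$, and scale $\rho$ so that $\rho(1)=1$. Let $U=K+\mathcal W_i$ and $V=K+\mathcal W_j$. By Lemma 2.2 these sums are direct and $\rho$ is multiplicative on $U\times V$. Apply Lemma 2.1. The kernel of $\rho|_E$ is an ideal, so it is generated by an idempotent, which must be $0$. Thus $E=K$, and
$$G(i+j)+1\ge\dim UV\ge \dim M\ge G(i)+G(j)+1 .$$

(b) Use $\partial P$, and apply Lemma 2.1 to $U=\mathcal A_{i-1}$ and $V=\mathcal A_{j-1}$. Then $M\subseteq\mathcal A_{i+j-2}\subseteq\ker\rho$. For a primitive idempotent $e$ of $E$, the spaces $eM\subseteq eM\mathcal A_1$ are vector spaces over the field $eE$. If they were equal, then $eM$ would contain $e$ and be stable under all $x_i$, so it would contain some $e_\sigma$. This is impossible because $\rho(e_\sigma)\ne0$. Summing over $e$ gives
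$$\alpha(i+j)\ge\dim M\mathcal A_1\ge\dim M+\dim E\ge\alpha(i)+\alpha(j).\qquad∎$$

Part (a) can be restated as
$$G(i+j)\ge\min\bigl(N,\ G(i)+G(j)\bigr)\qquad(i,j\ge0).\tag{2.1}$$
It implies
$$G(a)+G(b)\ge N+G(c)\qquad\text{if } 0\le c\le\min(a,b)\text{ and } a+b\ge d+\ell+c.\tag{2.2}$$
Indeed, (S) gives $G(a)+G(b-c)\ge N$. Now apply (2.1) to $b=c+(b-c)$, and use $G(a)\ge G(c)$ if $G(b)=N$.

**Lemma 2.3.** *Suppose that $2n\ge d+\ell$, or that $P$ is spanning and $2n\ge D$. Then*
$$G(n+u)+G(n+v)\ge N+G(u+v)\qquad(u,v\ge0,\ \ \ell\le u+v\le n).\tag{2.3}$$

*Proof.* The first case follows from (2.2). In the second, put $i=d-n-u$ and $j=d-n-v$. If $i<0$ or $j<0$, one term on the left equals $N$ and the other is at least $G(u+v)$. Otherwise $i+j+1\le d-u-v<s$. Then (HKN) gives $H(i)+H(j)\le H(d-u-v)$, which is (2.3). ∎

## 3. Waves

Fix $n\ge2$. Write $[n]=1+t+\dots+t^{n-1}$ and $E_n(\sum f_it^i)=\sum f_{ni}t^i$. For $k\ge1$ and $j\in\mathbb Z$, put $p_{k,j}=E_n(t^j[n]^k)$. The symmetry of $[n]$ gives $t^kp_{k,j}(1/t)=p_{k,k-j}(t)$. Since $h_{nP}^*=E_n(h\,[n]^D)$ by [BS, Lemma 3.2],
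$$h^*_{nP}(t)=\sum_jh_j\,p_{D,j}(t),\qquad t^Dh^*_{nP}(1/t)=\sum_j\bar h_j\,p_{D,j}(t).\tag{3.1}$$

Jochemko's proof rests on the interlacing of the $p_{k,j}$. We need finer information, which we get by fixing $t=-q<0$ and varying $j$. Let $w_k:\mathbb R\to\mathbb R$ be the piecewise linear interpolation of $j\mapsto p_{k,j}(-q)$. Then $w_1(j)=(-q)^{\lceil j/n\rceil}$ for $j\in\mathbb Z$, and $w_k(x+n)=-q\,w_k(x)$. For $k\ge 2$,
$$w_k(x)=\sum_{i=0}^{n-1}w_{k-1}(x+i),\qquad w_k(x)-w_k(x+1)=(1+q)\,w_{k-1}(x).\tag{3.2}$$
A *wave* of order $k$ and parameter $q$ is a nonzero real multiple of an integer translate of $w_k$.

**Lemma 3.1.** *There is a continuous function $z_k=z_k(q)$ such that $w_k>0$ on $(z_k-n,z_k)$. Hence the zeros of $w_k$ are the points of $z_k+n\mathbb Z$, and each is a sign change. Moreover:*

* (a) *for $k\ge2$, the function $|w_k|$ is unimodal between consecutive zeros;*
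* (b) *$0<z_k<1$ for small $q$;*
* (c) *for $q=1$, we have $z_k=\frac12(n-k(n-1))$, and $w_k$ is odd about each zero.*

*Proof.* For $k=1$ take $z_1=1/(1+q)$. Let $k\ge2$ and $y=\lfloor z_{k-1}\rfloor$. Then $w_{k-1}$ is positive at $y-n+1,\dots,y-1$ and nonnegative at $y$. By (3.2),
$$w_k(y-n+1)>0>w_k(y+1),$$
and $w_k$ decreases between these points, strictly except possibly on $[y,y+1]$. Let $z_k$ be its unique zero there. The relation $w_k(x+n)=-qw_k(x)$ now gives the sign pattern and (a).

Sign changes from $+$ to $-$ are $2n$ apart, so $z_k$ is the only one in $(z_{k-1}-n,\ z_{k-1}+1)$. This gives continuity. It also gives (b), because $w_k(0)>0>w_k(1)$ for small $q$. For $q=1$, induction and (3.2) show that $w_k$ is odd about $z_{k-1}-(n-1)/2$. This point lies in $(y-n+1,y+1)$, so it is $z_k$. ∎

We call the open intervals between consecutive zeros *arches*.

**Lemma 3.2 (reflection).** *Let $w$ be a wave of order $k\ge2$ with $q\le1$. Let $c\in\frac12\mathbb Z$, and suppose $w\ge0$ on $[c-\frac n2,c]$. Then*
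$$|w(c+v)|\le w(c-v)\qquad(0\le v\le n/2).$$

*Proof.* If $q=1$, then $|w|$ is a nondecreasing function of the distance to the nearest zero. The point $c$ lies in the closed right half of an arch, so this distance is at least as large at $c-v$ as at $c+v$.

Let $q<1$. For any wave $w$ and any $c\in\frac12\mathbb Z$, put $w^\pm(x)=w(x)\pm w(2c-x)$. These functions are linear between integers. At all integers $j\ll0$ with $w(j)\neq0$, they have the sign of $w(j)$. Let $L$ be such an integer, and let $Z$ be the number of zeros of $w$ in $(L,c)$. Zero values are ignored when we count sign changes.

*Claim: $w^\pm$ has at most $Z$ sign changes on $[L,c]$.*

The choice of $L\ll0$ is immaterial, since moving $L$ changes both counts equally. We use induction on the order. For order $1$, $|w|$ is nonincreasing on $\mathbb Z$. So at $c$ and at the integers below $c$, the value of $w^\pm$ is zero or has the sign of $w$, and the claim follows.

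For higher order, let $g(x)=w(x)-w(x+1)$, a wave of order one less. Take $L=\lfloor\zeta_0\rfloor+1$ for a zero $\zeta_0\ll0$ of $g$. Let $\zeta_1<\dots<\zeta_m$ be the zeros of $g$ in $(L,c-\frac12)$. Since $(1+q)w(x)=\sum_{i=0}^{n-1}g(x+i)$, the signs of $w$ at $L,\lceil\zeta_1\rceil,\dots,\lceil\zeta_m\rceil$ alternate strictly. These points lie in $[L,c]$, so $m\le Z$.

The slope of $w^\pm$ on $(j,j+1)$ is $-g^\mp(j)$, where $g^\mp$ is formed with centre $c-\frac12$. By induction,
$$\text{the slope of $w^\pm$ has at most $Z$ sign changes on $(L,c)$.}\tag{3.3}$$
So $w^\pm$ has at most $Z+1$ sign changes, and at most $Z$ if $w^\pm(c)=0$. If $w^\pm(c)\ne0$, then $w^\pm$ has the sign of $w$ at both $L$ and $c$, so its number of sign changes is congruent to $Z$ modulo $2$. This proves the claim.

Now assume the hypotheses of the lemma, and take $L$ as in (3.3). At a point $x=c-in/2$ with $i\ge1$, the value $w^\pm(x)=(1\pm(-q)^i)w(x)$ has the sign of $w(x)$. Every arch contains such a point. Hence there are points $L=y_1<\dots<y_Z<c-\frac n2$ at which $w^\pm$ alternates strictly in sign, with $w^\pm(y_Z)<0$. Also $w^\pm\ge0$ at $c-\frac n2$ and at $c$. A negative value between these two points would force $Z+1$ sign changes of the slope, contradicting (3.3). So $w^\pm\ge0$ on $[c-\frac n2,c]$. ∎

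**Lemma 3.3 (concavity).** *Let $w$ be a wave of order at least $3$ with $q\le1$, and let $j\in\mathbb Z$. If $w(j)\ge0$ and $w(j)\ge w(j-1)$, then $w(j+1)-w(j)\le w(j)-w(j-1)$.*

*Proof.* Let $g(x)=w(x+1)-w(x)$ and $c=j-\frac12$, and suppose $g(j)>g(j-1)\ge0$. Then $g(c)>0$. By Lemma 3.2, the arch of $g$ containing $c$ begins after $c-\frac n2$. So $g>0$ on $[c,c+\frac n2]$, and therefore $w\ge0$ on $[j,j+\frac n2]$. Lemma 3.2 for $w$, with centre $j+\frac n2$ and $v=\frac12$, gives $g(c+\frac n2)\le0$. This is a contradiction. ∎

**Lemma 3.4.** *Let $w$ be a wave of order at least $3$ with $q\le1$ that is positive on $(0,n)$. Let $b_0,\dots,b_{2n}\ge0$ have partial sums $B(u)=b_0+\dots+b_u$ satisfying*
$$\sum_{u=0}^{m-1}\bigl(B(n-1-u)+B(n+u)-B(u)-B(2n-1-u)\bigr)\ge0\qquad(1\le m\le n/2).\tag{3.4}$$
*Then $\sum_jb_jw(j)\ge0$.*

*Proof.* For $0\le j\le n$ define $T_m(j)=\min(j,n-j,m)$ and $T_m(j+n)=-T_m(j)$. By summation by parts, (3.4) says $\sum_j b_jT_m(j)\ge0$.

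Lemma 3.2 with $c=n/2$ and with $c=n$ gives
$$q\,w(v)\le w(n-v)\le w(v)\qquad(0\le v\le n/2).$$
So the first maximum of $w$ on $[0,n]$ occurs at an integer $\mu\le n/2$. By Lemma 3.3, $w$ is concave on $[0,\mu]$. Hence there is a nonnegative combination $T$ of $T_1,\dots,T_\mu$ with
$$T(j)=q\,w(\min(j,n-j,\mu))\qquad(0\le j\le n).$$
The inequalities above and unimodality give $qw(j)\le T(j)\le w(j)$ for $0\le j\le n$. Thus $w\ge T$ on $\{0,\dots,2n\}$. ∎

## 4. Real roots

In every case of Theorem B we have $2n\ge D$. By Jochemko's theorem we may assume $n<s$. Then
$$d\ge3,\qquad 1\le\ell<n .$$

We use an elementary fact. If a nonzero real polynomial alternates weakly in sign at $x_0<\dots<x_m$, then it has at least $m$ roots in $[x_0,x_m]$, counted with multiplicity. Otherwise the product of its linear factors vanishing in that interval would have degree less than $m$. Its $m$-th divided difference would then be a vanishing sum of terms of one sign, forcing $m+1$ roots.

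By (3.1), the two polynomials
$$F(q)=\sum_jh_jw_D(j),\qquad \bar F(q)=\sum_j\bar h_jw_D(j)$$
equal $h^*_{nP}(-q)$ and $(-q)^Dh^*_{nP}(-1/q)$. We have $F(0)=1$. Since $1\le\ell<n$, we have $\bar F(q)<0$ for small $q>0$. Put $J=\lfloor (d-1)/2\rfloor$. It suffices to prove two statements:

* **(I)** There are $0<q_1<\dots<q_{\lfloor d/2\rfloor}<1$ with $(-1)^jF(q_j)\ge0$.
* **(II)** There are $0<q_1<\dots<q_J\le1$ with $(-1)^j\bar F(q_j)\le0$.

Indeed, these give $\lfloor d/2\rfloor$ roots of $h^*_{nP}$ in $(-1,0)$ and $J$ roots in $(-\infty,-1]$. That is $d-1$ real roots of a polynomial of degree at most $d$, so all roots are real. They are negative because the coefficients are nonnegative and the constant term is $1$.

### 4.1. Statement (I) always holds

By Lemma 3.1, $z_D(q)>0$ for small $q$, and
$$z_D(1)=\tfrac12(D-nd)<-(\lfloor d/2\rfloor-1)n .$$
For even $d$ the inequality uses $2n>D$, which holds by parity. Let $q_j$ be the least $q$ with $z_D(q)=-(j-1)n$. At $q_j$, the wave $(-1)^jw_D$ is positive on $(0,n)$. So it suffices to check (3.4) for $B=H$.

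Taking a lattice pyramid does not change $h^*$. Apply Theorem C(b) to the iterated pyramid over $P$ of dimension $2n-1$. For this pyramid $a_u=H(u)+H(2n-1-u)-N$, so the sum in (3.4) equals
$$\sum_{u=0}^{m-1}(a_{n-1-u}-a_u)=\alpha(n)-\alpha(n-m)-\alpha(m)\ge0 .$$

### 4.2. Inequality (2.3) implies (II)

Assume (2.3). For $0<q\le1$ put
$$\lambda=\frac{qN}{1+q}\in(0,N/2],\qquad \kappa(u)=G(u)+q\bigl(N-G(u+n)\bigr)-\lambda .$$
By (3.2), $\bar F(q)=\sum_{u=0}^{3n-1}(G(u)-G(u-n))\,w_d(u)$. Grouping the terms $u$, $u+n$, $u+2n$ gives
$$\bar F(q)=(1+q)\sum_{u=0}^{n-1}\kappa(u)\,w_d(u).\tag{4.1}$$
Since $qN-\lambda=q\lambda$, we have
$$\kappa(u)=q\bigl(\lambda-G(u+n)\bigr)\qquad(u<\ell).\tag{4.2}$$

The idea is to choose $q$ so that a zero of $w_d$ falls where $G$ crosses the level $\lambda$.

**Lemma 4.1.** *Let $\psi=\pm w_d$ be positive on $(z-n,z)$, where*
$$G(\lceil z-\tfrac12\rceil)\le\lambda\le G(\lfloor z\rfloor+1).\tag{4.3}$$
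*Then $\sum_{u=0}^{n-1}\kappa(u)\psi(u)\le0$.*

*Proof.* Let $y=\lfloor z\rfloor$, so that $G(y)\le\lambda\le G(y+1)$. In particular $y\ge0$.

*Case 1: $z>n-\frac12$.* Then $G(n)\le\lambda$. By (2.3), $G(n+\ell)\ge N+G(\ell)-G(n)>N/2$. Hence $y-n<\ell$.

For $0\le u\le y-n$ we have $\psi(u)\le0$, and $\kappa(u)\ge0$ by (4.2). For $y-n<u<n$ we have $\psi(u)\ge0$ and $\kappa(u)\le0$. The last inequality follows from (4.2) if $u<\ell$. If $u\ge\ell$, then (2.3) with $v=0$ gives
$$\kappa(u)\le(1-q)G(u)+qG(n)-\lambda\le0.$$
So every term of the sum is nonpositive.

*Case 2: $z\le n-\frac12$.* Then $y\le n-1$ and $z\le(y+n)/2$. For $y<u<n$ we have $\psi(u)\le0$ and $\kappa(u)\ge G(u)-\lambda\ge0$.

Pair the remaining indices as $u+v=y$ with $0\le u\le v$. Lemma 3.2 with $c=y/2$ gives $\psi(u)\ge\psi(v)\ge0$. It therefore suffices to show
$$\kappa(u)\le0\qquad\text{and}\qquad\kappa(u)+\kappa(v)\le0 .$$

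If $u<\ell$, the first inequality follows from (4.2), since $u+n\ge y+1$. Let $u\ge\ell$. Theorem C(a) gives $2G(u)\le G(y)\le\lambda$. Moreover $G(u+n)\ge G(u)+N/2$. This follows from (2.1) if $G(n)\ge N/2$, and from (2.3) with $v=0$ otherwise. Hence
$$\kappa(u)\le(1-q)\bigl(G(u)-\lambda/2\bigr)\le0.$$

If $y<\ell$, the second inequality again follows from (4.2). If $y\ge\ell$, then Theorem C(a) and (2.3) give
$$\kappa(u)+\kappa(v)\le G(y)+q\bigl(N-G(y)\bigr)-2\lambda=(1-q)\bigl(G(y)-\lambda\bigr)\le0.\qquad∎$$

For $1\le j\le J$ take $z=z_d(q)+jn$. Let $X_j$ and $Y_j$ be the sets of $q\in(0,1]$ satisfying the left and right inequality of (4.3), respectively. They are closed in $(0,1]$, because the ceiling is lower semicontinuous and the floor is upper semicontinuous. Their union is $(0,1]$, and $Y_j$ contains all small $q$. By connectedness, for every $q\in X_j$ the set $X_j\cap Y_j$ meets $(0,q]$.

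Lemma 3.1(c) gives $z_d(1)+Jn\le d/2$, and Theorem C(a) gives $G(\lfloor d/2\rfloor)\le N/2$. So $1\in X_J$. Since $X_j\subseteq X_{j-1}$, we can choose successively $q_J\ge\dots\ge q_1$ with $q_j\in X_j\cap Y_j$.

These points are distinct. If $q_j\in Y_{j-1}$, then $y=\lfloor z_d(q_j)\rfloor+jn$ satisfies $G(y-n+1)\ge\lambda\ge G(y)$. This contradicts (2.1), because $G(n-1)>0$.

Lemma 4.1 with $\psi=(-1)^jw_d$, together with (4.1), gives $(-1)^j\bar F(q_j)\le0$. This proves (II). By Lemma 2.3, parts (1) and (2) of Theorem B follow.

### 4.3. Proof of Theorem B(3)

Here $7n>4d$. If $d$ is odd and $2\ell+n\le d$, then $d+\ell\le(3d-n)/2\le2n$ because $5n\ge 3d$, and part (2) applies. So assume that $d$ is even or that $2\ell+n\ge D$. In both cases
$$\ell-Jn\ge\tfrac12(D-nd)=z_D(1).$$
For $1\le j\le J$, let $q_j$ be the least $q$ with $z_D(q)=\ell-jn$. At $q_j$, the wave $(-1)^{j+1}w_D$ is positive on $(\ell,\ell+n)$. By Lemma 3.4 with $b_i=\bar h_{\ell+i}$, statement (II) follows once we check (3.4) for $B(u)=G(\ell+u)$.

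Let $1\le m\le n/2$ and $r=\lfloor m/2\rfloor$. Consider the permutation $\pi(x)=(x+r)\bmod m$ of $\{0,\dots,m-1\}$. In increasing order, the numbers $x+\pi(x)$ are
$$r,\ r+1,\ r+2,\dots\quad(m\text{ odd}),\qquad r,\ r,\ r+2,\ r+2,\dots\quad(m\text{ even}).$$
Pair $n-m+x$ with $n+\pi(x)$. This splits $\{n-m,\dots,n+m-1\}$ into pairs $\{y_u,y'_u\}$, for $0\le u<m$, with
$$y_u+y'_u\ge2n-1-r+u\ge d+u .$$
The last step uses $2n-r\ge7n/4>d$. Both members of the pair exceed $u$, so (2.2) gives
$$B(y_u)+B(y_u')\ge N+B(u)\ge B(2n-1-u)+B(u).$$
Summing over $u$ gives (3.4). ∎

## 5. Log-concavity

Let $2n\ge D$. By Newton's inequalities, a polynomial with only negative roots has strictly log-concave coefficients. So by Jochemko's theorem and Theorem B(3) we may assume $n<s$ and $d\ge7$.

The inequalities $G(i)\le H(i)$, which say $a_i\ge0$, and (S) give
$$\frac s2\le\frac1N\sum_j jh_j\le\frac D2\le n.\tag{5.1}$$
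Let $f(u)$ be the coefficient of $t^u$ in $h\,[n]^2$. It is positive exactly for $0\le u\le s+2n-2$, and
$$f(u)=I(u)-2I(u-n)+I(u-2n),\qquad I(u)=\sum_{v\le u}H(v)=\sum_{j\le u}(u+1-j)h_j .$$
We show that $\phi(u)=f(u+n)/f(u)$ is nonincreasing on the support of $f$.

*On $[0,n-1]$.* Here $\phi(u)+2=I(u+n)/I(u)$, so we need $H(u+n)/I(u+n)\le H(u)/I(u)$. We have $I(u)\le(u+1)H(u)$, while (5.1) gives
$$I(u+n)-(u+1)H(u+n)=\sum_{j\le u+n}(n-j)h_j\ge\sum_j(n-j)h_j\ge0 .$$

*On $[s-1,s+2n-2]$.* By (5.1), the reversed polynomial $t^sh(1/t)$ has mean exponent at most $s/2\le n$. So the preceding argument applies to it, and shows that $\phi$ is nonincreasing on $[s-1,s+n-2]$. Beyond that interval $\phi=0$.

*On $[n-1,s-1]$.* Let $n\le u<s$. By Theorem C(a),
$$\beta:=H(u)-H(u-n)=G(d-u+n)-G(d-u)\ge G(n).$$
Also $N-H(u)=G(d-u)\le G(n)$, and (S) gives $H(u-n)\le G(u-n+\ell)\le G(n)$. Therefore
$$f(u)-f(u-1)=\beta-H(u-n)\ge0,\qquad f(u+n)-f(u+n-1)=N-H(u)-\beta\le0 .$$

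Thus $\phi$ is nonincreasing, and so $\delta(u,v):=f(u+n)f(v)-f(u)f(v+n)\ge0$ for all integers $u<v$. Moreover $\delta(v-1,v)>0$ for $v=0$ and for $v=s+n-1$, since the second product vanishes there.

Let $\gamma_i$ be the coefficients of $[n]^{d-1}$. They are strictly log-concave on their support $[0,(d-1)(n-1)]$; see [Hi, §2]. The coefficients of $h^*_{nP}$ are $c_i=\sum_uf(u)\gamma_{ni-u}$. The Cauchy–Binet formula gives
$$c_i^2-c_{i-1}c_{i+1}=\sum_{u<v}\delta(u,v)\,\bigl(\gamma_{ni-n-u}\,\gamma_{ni-v}-\gamma_{ni-u}\,\gamma_{ni-n-v}\bigr).$$
Every term is nonnegative. For $u=v-1$, the second factor is positive whenever
$$n-1\le ni-v\le(d-1)(n-1).$$

Let $1\le i\le d-1$. If $ni\le(d-1)(n-1)$, this condition holds for $v=0$. Otherwise it holds for $v=s+n-1$. The upper bound then follows from $v\ge d$, and the lower bound from $(d-3)(n-1)\ge d-1$, which holds since $d\ge7$ and $n\ge4$. So $c_i^2>c_{i-1}c_{i+1}$. This proves the first assertion of Theorem A. ∎

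## 6. Sharpness

**Log-concavity.** Let $d\ge3$, $m=\lfloor D/2\rfloor$ and $n=m-1$. Consider the simplex $\operatorname{conv}(e_1,\dots,e_{2m})$ in the lattice
$$\mathbb Z^{2m}+\mathbb Z\cdot\tfrac1{M+1}(1,-1,\dots,1,-1).$$
It has $h^*=1+Mt^m$. If $d$ is even, take the pyramid over it. In $h^*_{nP}=E_n((1+Mt^m)[n]^D)$, the constant term is $1$, the coefficient of $t$ does not depend on $M$, and the coefficient of $t^2$ is at least $M$. So log-concavity fails for large $M$. This completes the proof of Theorem A.

**Real roots.** Let $P=\operatorname{conv}(e_1,\dots,e_d,-e_1-\dots-e_d)$. It is spanning, has an interior lattice point, and has $h^*_P=[D]$. Let $n=\lfloor d/2\rfloor$, so that $D=2n+e$ with $e\in\{1,2\}$. Put
$$Q_j=E_n\Bigl(\frac{t^j}{(1-t)^{D+1}}\Bigr)=\frac{p_{D+1,j}}{(1-t)^{D+1}} .$$
The Ehrhart series of $nP$ is $\mathcal E=Q_0-Q_D$.

If $n$ divides $D$, then $\mathcal E=(1-t^{D/n})Q_0$ with $D/n\ge3$, and there are nonreal roots. So assume $e<n$. Applying $E_n\circ t\frac{d}{dt}$ to $(1-t^D)/(1-t)^{D+1}$ gives
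$$n\,t\,\mathcal E'=(D+1)(Q_1+\dots+Q_{D-1})+Q_D .\tag{6.1}$$

Let $-q$ be a negative root of $\mathcal E$, and let $w=\pm w_{D+1}$. Then $w(0)=w(D)=q^2w(e)$. The zeros of $w$ are $n>e$ apart, so we can choose the sign to make $w>0$ on $[0,e]$. We claim that
$$\Sigma=w(1)+\dots+w(D-1)\ge0.$$

The function $x\mapsto w(D-x)$ is a wave of parameter $1/q$, with the same values at $0$ and $D$ and the same $\Sigma$. So we may assume $q\le1$. Now
$$\Sigma=(1-q)\sum_{j=1}^nw(j)+q^2\sum_{j=1}^{e-1}w(j),$$
which settles $q=1$. If $q<1$, then $w(e)>w(0)$, so $w(1)>w(0)$ by unimodality and Lemma 3.3. The wave $W(x)=-\sum_{i=0}^{n-1}w(x+i)$ therefore satisfies
$$W(2)-W(1)>W(1)-W(0)>0.$$
Lemma 3.3 forces $W(1)<0$, that is, $\sum_{j=1}^nw(j)>0$. This proves the claim.

By (6.1), $t\mathcal E'/Q_0>0$ at every negative root of $\mathcal E$. So the function $q\mapsto\mathcal E(-q)/Q_0(-q)$ has positive derivative at each positive zero. It equals $1$ at $q=0$. Hence its positive zeros are simple, and it has a pole before the first zero and between any two consecutive zeros. The number of these poles is at most
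$$\deg p_{D+1,0}=\lfloor(D+1)(n-1)/n\rfloor\le d-1 .$$
So $h^*_{nP}$ has at most $d-1$ real roots, whereas its degree is $d$. This completes the proof of Theorem B. ∎
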